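\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\one}{\mathbf 1}

\title{Improved Approximations for Weighted Independent Set\\ in Graphs of Small Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized polynomial-time approximation algorithm for
maximum-weight independent set in graphs of fixed maximum degree $\Delta$.
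For $\Delta=3,4,5$, its ratio is arbitrarily close to $1.236$, $1.399$,
and $1.553$, where the classical weighted bounds are $3/2$, $2$, and $2$.
For every $\Delta\ge3$, the ratio is at most
$3\Delta/(5\ln\Delta)+\eps$. For every $\Delta\ge4$, it is also below
the ratio $(\Delta+3)/5$ of Berman, F\"urer, and Fujito, which applies
only to unit weights. The algorithm solves a semidefinite relaxation,
turns its solution into random vertex scores, and runs local search for a
power potential determined by these scores. The analysis starts from the
computation-tree decomposition that Wang, Yu, and Yu introduced for
weighted $3$-set packing. That decomposition is local and its constraints
are linear, so it can be averaged over a fractional solution. The result is
a Caro--Wei inequality in which an $\ell_q$-norm replaces the sum of the
neighboring scores. We also obtain a $(1.191+\eps)$-approximation for
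weighted vertex cover in graphs of maximum degree three.
\end{abstract}

\section{Introduction}\label{sec:intro}
Maximum-weight independent set asks for a heaviest set of pairwise
nonadjacent vertices. An instance is a graph $G=(V,E)$ with weights
$w:V\to\mathbb Q_{\ge0}$. We write $w(X)=\sum_{v\in X}w_v$ and let $\OPT$
be the largest weight of an independent set. Throughout, the maximum degree
of $G$ is at most a fixed integer $\Delta$. This models a selection problem
in which each choice has a profit and rules out at most $\Delta$ other
choices.

The problem is easy for $\Delta\le2$. For $\Delta=3$, it is NP-hard to
approximate within any factor below $95/94$, even with unit
weights~\cite{CC06}. For large $\Delta$, the Unique Games Conjecture
implies a lower bound of order $\Delta/\log^2\Delta$~\cite{AKS11}.

With unit weights, the best explicit ratios for small degrees come from
local search. Berman and F\"urer~\cite{BF94} obtained $(\Delta+3)/5+\eps$
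for even $\Delta$, and Berman and Fujito~\cite{BF99} extended this bound to
odd $\Delta$. Chleb\'ik and Chleb\'ikov\'a~\cite{CC04} lowered it by less
than $0.003$ for odd $\Delta$, and noted that their bound was the best
known for all odd $\Delta<613$. These algorithms use counting arguments to
find improvements of logarithmic size. Such an improvement may gain only
one vertex, so even slight differences in weight can destroy it.

The weighted bounds have been much weaker. Hochbaum~\cite{Hoc83} obtained
$\Delta/2$. Partitioning the graph into subgraphs of degree at most two
gives $\lceil(\Delta+1)/3\rceil$, and Halld\'orsson and Lau~\cite{HL97}
obtained $(\Delta+2)/3$. Semidefinite programming gives
$O(\Delta\log\log\Delta/\log\Delta)$~\cite{Hal00,Hal02}, and Bansal, Gupta,
and Guruganesh~\cite{BGG18} reached $\widetilde O(\Delta/\log^2\Delta)$ in
time exponential in $\Delta$. These last results concern growing $\Delta$.
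To our knowledge, they have not yielded better explicit ratios for small
degrees. This leaves two questions. Can the unweighted ratio
$(\Delta+3)/5$ be attained with weights? Can it be improved by more than a
small correction?

One source of weighted algorithms is $k$-set packing. Replacing each vertex
by its set of incident edges gives an instance with $k=\Delta$.
Berman~\cite{Ber00} introduced local search on squared weights for this
problem. For $k=3$, work of Thiery and Ward~\cite{TW23} and of Tong and
Xu~\cite{TX26} led to the $(3/2+\eps)$-approximation of Wang, Yu, and
Yu~\cite{WYY26}. There has also been rapid recent progress for larger
$k$~\cite{TZ26,Almost26,Settling26}. However, the ratio for $k$-set packing
must grow linearly in $k$ unless
$\mathsf{NP}\subseteq\mathsf{BPP}$~\cite{LST25}.

A power of the input weights does not by itself improve on Hochbaum's
bound. Subdivide every edge of a $\Delta$-regular graph of large girth, and
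use unit weights. The original vertices are locally optimal under bounded
exchanges for every power, while the new vertices are $\Delta/2$ times as
numerous. A relaxation recognizes at once that the new vertices are the
better choice. We therefore let a relaxation determine the potential.

\subsection{Our result}
Let $\rho_\Delta$ be given by Table~\ref{tab:ratios} for
$3\le\Delta\le10$, and put $\rho_\Delta=3\Delta/(5\ln\Delta)$ for
$\Delta\ge11$. The tabulated values are all smaller than this expression.

\begin{table}[htbp]
\centering
\caption{Approximation ratios, omitting additive terms $\eps$. The second
row is truncated to three decimals.}
\label{tab:ratios}
\small
\begin{tabular}{@{}lcccccccc@{}}
\toprule
$\Delta$&3&4&5&6&7&8&9&10\\
\midrule
Weighted \cite{Hoc83,HL97}&$3/2$&2&2&$8/3$&3&3&$11/3$&4\\
Unit weights \cite{BF94,BF99,CC04}&1.197&1.4&1.598&1.8&1.999&2.2&2.399&2.6\\
Weighted, $\rho_\Delta$&1.236&1.399&1.553&1.697&1.832&1.964&2.090&2.212\\
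\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
For every fixed $\Delta\ge3$ and $0<\eps\le1$, there is a randomized
polynomial-time algorithm that, given a weighted graph of maximum degree at
most $\Delta$, returns an independent set of expected weight at least
$\OPT/(\rho_\Delta+\eps)$. Moreover, $\rho_4<7/5$, and
$\rho_\Delta<(\Delta+3)/5-0.04$ for every $\Delta\ge5$.
\end{theorem}

This answers both questions for every $\Delta\ge4$. For $\Delta=3$, we
improve the weighted ratio from $3/2$ to $1.236+\eps$, but we do not reach
the ratio known for unit weights.

The central tool comes from Wang, Yu, and Yu~\cite{WYY26}. They compare a
local optimum with one feasible solution, unfold the comparison graph into
trees, and average over depths to split each current potential into
\emph{transfers} and a \emph{residual}. Lemmas~\ref{lem:projection}
and~\ref{lem:capacity} and the depth averaging in
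Section~\ref{sec:average} are their arguments, restated for degree $\Delta$.
Our contribution is to apply this decomposition to a fractional comparison
solution, to prove a charging inequality that allows arbitrary vertex
scores, and to choose those scores from a semidefinite program.

The other ingredients also have precedents. Our relaxation combines local
distributions in the style of Sherali and Adams~\cite{SA90} with the theta
body of Lov\'asz~\cite{Lov79}; a mixed relaxation is used in~\cite{BGG18}
as well. Gaussian rounding for independent sets goes back to Karger,
Motwani, and Sudan~\cite{KMS98} and Alon and Kahale~\cite{AK98}.

\subsection{How the relaxation and the search fit together}
Give each vertex a score $s_v>0$. Order the vertices by independent
exponential clocks with rates $s_v$, and keep those that precede all their
neighbors. This standard form of the Caro--Wei argument~\cite{Car79,Wei81}
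finds an independent set of expected weight
\[
 \sum_v w_v\,\frac{s_v}{s_v+\sum_{u\sim v}s_u}.
\]
We show that local search does better. Let $x_v$ be the marginals of a
system of consistent local distributions on independent sets. For suitable
exponents $r$ and $q=1/(1-r)$, define
\begin{equation}\label{eq:psi}
 D_v=(1-x_v)^r\Bigl(\sum_{u\sim v}\bigl(s_u/x_u^{\,r}\bigr)^q\Bigr)^{1/q},
 \qquad
 \Psi(s)=\sum_v w_v\,\frac{s_v}{s_v+D_v}.
\end{equation}
Up to a small loss, every local optimum of the potential
$\sum_{a\in A}\bigl(w_a/(s_a+D_a)\bigr)^{1/r}$ has weight at least
$\Psi(s)$.

Two examples with $s\equiv1$ illustrate this bound. On the clique
$K_{\Delta+1}$ with $x\equiv1/(\Delta+1)$, we get $D_v=\Delta$, and nothing
can be gained over Caro--Wei. On a $\Delta$-regular graph of large girth,
we may take $x\equiv1/2$. Then $D_v=\Delta^{1/q}$, which for our exponents
equals $\Delta/2$ whenever $\Delta\ge4$. Local search has halved the
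effective degree.

The scores give a second saving. When $x_u+x_v$ is close to one on an edge
$uv$, the semidefinite solution provides Gaussian variables $g_u,g_v$ with
strong negative correlation. We take $s_v$ proportional to $e^{\beta g_v}$,
so a vertex with a high score tends to have neighbors with low scores. With
the right dependence on $x_v$, this gives
\[
 \E\,\frac{s_v}{s_v+D_v}\ge\frac{x_v}{\rho_\Delta}
 \qquad\text{for every }v.
\]

Section~\ref{sec:algorithm} describes the relaxation and the algorithm.
Section~\ref{sec:scores} proves the last inequality.
Sections~\ref{sec:charging} and~\ref{sec:local} prove the bound for local
optima, and Section~\ref{sec:finish} combines the estimates.
Section~\ref{sec:limits} treats vertex cover, a deterministic variant, and
the limits of the result. Appendix~\ref{app:parameters} verifies the
parameters.

\section{Model and algorithm}\label{sec:algorithm}
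Delete the vertices of weight zero, and assume that $n=|V|\ge1$ vertices
remain. Write $u\sim v$ for adjacency and $N(v)$ for the neighbors of $v$.
Let $B_R(v)$ be the set of vertices within distance $R$ of $v$. Empty sums,
and maxima over empty sets, are zero. We fix the exponents
\begin{equation}\label{eq:exponents}
 p=\begin{cases}\log_3 6,&\Delta=3,\\ \log_2\Delta,&\Delta\ge4,\end{cases}
 \qquad r=\frac1p,\qquad q=\frac p{p-1}.
\end{equation}
Thus $r+1/q=1$ and $q>1$.

\subsection{Local solutions and exchanges}
\begin{definition}
A \emph{local solution of radius $R$} assigns to each $v\in V$ a
probability distribution $P_v$ on the independent subsets of $B_R(v)$. For
all $u,v$, the distributions $P_u$ and $P_v$ must induce the same
distribution on $B_R(u)\cap B_R(v)$. The \emph{marginal} of $v$ is
$x_v=\Pr_{O\sim P_v}[v\in O]$.
\end{definition}

A function $\varphi$ on the independent sets of $G$ is \emph{determined on}
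$B$ if $\varphi(O)=\varphi(O\cap B)$ for every independent set $O$. If
$\varphi$ is determined on $B_R(v)$, put $\pE\varphi=\E_{O\sim P_v}\varphi(O)$.
A function determined on two balls is determined on their intersection, so
this value does not depend on the choice of $v$. Consider a linear
inequality among functions that are all determined on one ball of radius
$R$. If it holds for every independent set, then it remains true after
applying $\pE$ to each term. In particular, $x_u+x_v\le1$ on every edge when
$R\ge1$.

Our relaxation maximizes $\sum_vw_vx_v$ over local solutions of radius $R$
and symmetric matrices $M$, indexed by $\{0\}\cup V$, such that
\begin{equation}\label{eq:sdp}
 M\succeq0,\qquad M_{00}=1,\qquad M_{0v}=M_{vv}=x_v\quad(v\in V),
 \qquad M_{uv}=0\quad(u\sim v).
\end{equation}
Every distribution on independent sets gives a feasible solution, so the
optimum is at least $\OPT$. The program has polynomial size for fixed
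$\Delta$ and $R$.

For an independent set $A$ and a set $X\subseteq V\setminus A$, let $N_A(X)$
be the set of vertices of $A$ that have a neighbor in $X$. If $X$ is
independent, then so is $(A\setminus N_A(X))\cup X$. Given nonnegative
\emph{potentials} $Q_v$, extended additively to sets, we call $A$
\emph{$b$-locally optimal} if
\begin{equation}\label{eq:local-opt}
 Q(X)\le Q(N_A(X))
 \quad\text{for every independent }X\subseteq V\setminus A
 \text{ with }|X|\le b.
\end{equation}

\subsection{Gaussian scores followed by power local search}
Take a feasible solution with $0<x_v<1$ for all $v$, and put
$y_v=\sqrt{x_v/(1-x_v)}$. By \eqref{eq:sdp} and the Schur complement, the
matrix $(M_{uv}-x_ux_v)_{u,v\in V}$ is positive semidefinite. After
normalization, it is the covariance matrix of a centered Gaussian vector
$g$ with
\begin{equation}\label{eq:cov}
 \E g_v^2=1\quad(v\in V),\qquad \E g_ug_v=-y_uy_v\quad(u\sim v).
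\end{equation}
Notice that $0<y_uy_v\le1$ on every edge. For a constant $\beta>0$ supplied
by Lemma~\ref{lem:parameters} below, the scores are
\begin{equation}\label{eq:scores}
 s_v=x_v^{\,r}\,y_v^{1/q}\,e^{\beta g_v}.
\end{equation}

For an integer $H\ge2$, set $\eta=1/H$, $R=2H+2$, and $b=\Delta^{2H}$.
Given positive scores, define $D_v$ by \eqref{eq:psi}, and put
\[
 \lambda_v=\frac{w_v}{s_v+D_v},\qquad
 \tau=\frac{\eta\,(\min_v s_v)(\max_v\lambda_v)}{2n\max_v s_v}.
\]
As in~\cite{WYY26}, we use an integer potential to bound the number of
iterations. Choose integers $Q_v\ge0$ with
\begin{equation}\label{eq:Q}
 (\lambda_v/\tau)^p-2\le Q_v\le(\lambda_v/\tau)^p.
\end{equation}

\begin{algorithm}[htbp]
\caption{Power local search with Gaussian scores}\label{alg}
\begin{tabularx}{\linewidth}{@{}r@{\quad}X@{}}
1&Find a feasible solution of the relaxation with
  $\sum_vw_vx_v\ge(1-2\eta)\OPT$ and
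  $\eta/(n+1)\le x_v\le1-\eta/(n+1)$ for all $v$.\\
2&Sample $g$ and form the scores \eqref{eq:scores}.\\
3&Compute integers $Q_v$ satisfying \eqref{eq:Q}; set $A\gets\varnothing$.\\
4&\textbf{while} an independent $X\subseteq V\setminus A$ with $|X|\le b$
  has $Q(X)>Q(N_A(X))$ \textbf{do}\\
5&\quad $A\gets(A\setminus N_A(X))\cup X$.\\
6&\textbf{return} $A$.
\end{tabularx}
\end{algorithm}

Section~\ref{sec:finish} chooses $H$ and explains how to carry out
Algorithm~\ref{alg} with finite precision.

\section{Gaussian scores and the proof plan}\label{sec:scores}
This section bounds $\E\Psi(s)$ in terms of the value of the relaxation.
The only properties of $g$ that we use are \eqref{eq:cov} and joint
normality.

\subsection{Reducing to one correlation}
Fix a vertex $v$. For $u\sim v$, put $z_u=y_uy_v\in(0,1]$, and let
\[
 Y=\Bigl(\sum_{u\sim v}z_u\,e^{q\beta(g_u-g_v)}\Bigr)^{1/q}.
\]
The form of the scores separates $x_v$ from the remaining quantities.
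Indeed, \eqref{eq:psi} and \eqref{eq:scores} give
\[
 \frac{D_v}{s_v}
 =y_v^{-2r}y_v^{-1/q}\Bigl(\sum_{u\sim v}y_u\,e^{q\beta(g_u-g_v)}\Bigr)^{1/q}
 =y_v^{-2r-2/q}\,Y=\frac{1-x_v}{x_v}\,Y.
\]
Consequently,
\begin{equation}\label{eq:share}
 \frac{s_v}{s_v+D_v}=\frac{x_v}{x_v+(1-x_v)Y}.
\end{equation}

The right-hand side tends to be large when $g_v$ is large, so we estimate
it under a shifted measure. For $\mu\in\mathbb R$ and $0<\nu\le1$, let
$\E_{\mu,\nu}$ denote expectation when $g_v$ is normal with mean $\mu$ and
variance $\nu$, and the conditional law of the other coordinates given
$g_v$ is unchanged. Define, for $z>0$,
\begin{equation}\label{eq:f}
 f(z)=\frac{\ln z}q+\frac{q\beta^2(1-z^2)}2-\beta\mu(1+z)
       +\frac{\nu\beta^2(1+z)^2}2.
\end{equation}
Since $\nu<q$, this function is strictly concave and tends to $-\infty$ at
both ends of $(0,\infty)$. It therefore has a unique maximizer. The next
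lemma shows that neighbors with different correlations can all be bounded
at this one value of $z$.

\begin{lemma}\label{lem:shift}
We have $\E_{\mu,\nu}Y\le\Delta^{1/q}\exp\bigl(\max_{z>0}f(z)\bigr)$.
\end{lemma}
\begin{proof}
Let $\zeta$ maximize $f$, and put $c=\beta(1+\zeta)$ and $\mu'=\mu-\nu c$.
Then
\[
 Y=e^{-cg_v}Z^{1/q},\qquad Z=\sum_{u\sim v}z_u\,e^{q\beta(g_u+\zeta g_v)}.
\]
Completing the square absorbs the factor $e^{-cg_v}$ into the density of
$g_v$. Jensen's inequality then gives
\begin{equation}\label{eq:jensen}
 \E_{\mu,\nu}Y=e^{-c\mu+\nu c^2/2}\,\E_{\mu',\nu}Z^{1/q}
 \le e^{-c\mu+\nu c^2/2}\,\bigl(\E_{\mu',\nu}Z\bigr)^{1/q}.
\end{equation}
Given $g_v$, the variable $g_u$ is normal with mean $-z_ug_v$ and variance
$1-z_u^2$. Hence $\E_{\mu',\nu}Z=\sum_{u\sim v}e^{h(z_u)}$, where
\[
 h(z)=\ln z+\frac{q^2\beta^2(1-z^2)}2+q\beta\mu'(\zeta-z)
      +\frac{\nu q^2\beta^2(\zeta-z)^2}2.
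\]
The function $h$ is concave on $(0,\infty)$ because $\nu\le1$. Also,
\[
 h'(\zeta)=\frac1\zeta-q^2\beta^2\zeta-q\beta\mu'=qf'(\zeta)=0.
\]
Thus $\E_{\mu',\nu}Z\le\Delta e^{h(\zeta)}$. Substitute this into
\eqref{eq:jensen} and use $-c\mu+\nu c^2/2+h(\zeta)/q=f(\zeta)$.
\end{proof}

\subsection{The expected score bound}
Call a triple $(\beta,\mu,\nu)$, with $\beta>0$ and $0<\nu\le1$,
\emph{admissible} if $\max_{z>0}f(z)\le-(\ln\Delta)/q$. Its \emph{cost} is
\[
 C(\mu,\nu)=\frac{1+\nu}{2\sqrt\nu}\exp\Bigl(\frac{\mu^2}{2(1+\nu)}\Bigr).
\]
Appendix~\ref{app:parameters} proves the following statement. The algorithm
uses the value of $\beta$ from this lemma, while $\mu$ and $\nu$ occur only
in the analysis.

\begin{lemma}\label{lem:parameters}
For every $\Delta\ge3$, there is an admissible triple of cost at most
$\rho_\Delta$.
\end{lemma}

\begin{lemma}\label{lem:scores}
The scores \eqref{eq:scores} satisfy
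$\E\Psi(s)\ge\rho_\Delta^{-1}\sum_vw_vx_v$.
\end{lemma}
\begin{proof}
Fix $v$ and put $W=x_v+(1-x_v)Y>0$. Admissibility and
Lemma~\ref{lem:shift} give $\E_{\mu,\nu}W\le1$. Let $J$ be the density of
the shifted measure with respect to the original one. It is the ratio of
two normal densities evaluated at $g_v$, and a Gaussian integral gives
$(\E\sqrt J)^2=1/C(\mu,\nu)$. By the Cauchy--Schwarz inequality,
\[
 \frac1{\rho_\Delta}\le\bigl(\E\sqrt J\bigr)^2
 \le\E[JW]\cdot\E[1/W]\le\E[1/W].
\]
Multiply by $w_vx_v$, use \eqref{eq:share}, and sum over $v$.
\end{proof}

\subsection{The estimate needed from local optimality}
It remains to show that the output has weight nearly $\Psi(s)$. The next
two sections prove that a $b$-locally optimal set satisfies
\[
 \sum_{v\in V}s_vQ_v^r\le(1+\eta)\sum_{a\in A}(s_a+D_a)Q_a^r.
\]
If we ignore rounding and scaling, then $Q_v^r=\lambda_v$. The left-hand
sum becomes $\Psi(s)$ and the right-hand sum becomes $w(A)$. This is the
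reason for dividing each weight by $s_v+D_v$ before taking its $p$-th
power.

\section{A charging inequality with scores}\label{sec:charging}
We first assume that the potentials have a decomposition of the kind used
in~\cite{WYY26}, modified by the marginals. Let $A$ be independent, and let
$0<x_v<1$ and $Q_v\ge0$ for all $v$. Suppose that there are residuals
$t_a\ge0$ for $a\in A$, and transfers $F_{oa}\ge0$ on the edges $oa$ with
$a\in A$, such that
\begin{align}
 t_a+\sum_{o\sim a}F_{oa}&\le(1+\eta)(1-x_a)Q_a
   &&(a\in A),\label{eq:budget}\\
 x_oQ_o&\le\sum_{a\in N_A(o)}F_{oa}+\sum_{a\in N_A(o)}t_a
            -\max_{a\in N_A(o)}t_a
   &&(o\in V\setminus A).\label{eq:demand}
\end{align}
The factor $x_o$ reflects that $o$ has a demand only when it lies in the
comparison solution. The factor $1-x_a$ reflects that $a$ pays only when it
does not.

\begin{theorem}\label{thm:charging}
Under \eqref{eq:budget} and \eqref{eq:demand}, all positive scores satisfy
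\begin{equation}\label{eq:charging}
 \sum_{v\in V}s_vQ_v^r\le(1+\eta)\sum_{a\in A}(s_a+D_a)Q_a^r.
\end{equation}
\end{theorem}

\subsection{The residual bound}
The exponents \eqref{eq:exponents} are chosen for the following estimate.

\begin{lemma}\label{lem:residual}
If $t_1\ge\dots\ge t_\Delta\ge0$, then
$(t_2+\dots+t_\Delta)^r\le\Delta^{-r}(t_1^r+\dots+t_\Delta^r)$.
\end{lemma}
\begin{proof}
Put $\xi_i=t_i^r$. The left-hand side is $\|(\xi_2,\dots,\xi_\Delta)\|_p$.
If $\Delta\ge4$, then $p\ge2$ and $\Delta^{-r}=1/2$. In this case,
\[
 \|(\xi_2,\dots,\xi_\Delta)\|_p\le\|(\xi_2,\dots,\xi_\Delta)\|_2
 \le\Bigl(\xi_1\sum_{i\ge2}\xi_i\Bigr)^{1/2}\le\frac12\sum_{i\ge1}\xi_i.
\]
If $\Delta=3$, then $(\xi_1,\xi_2,\xi_3)$ is a nonnegative combination of
$(1,0,0)$, $(1,1,0)$, and $(1,1,1)$. By the triangle inequality, it is
enough to check these three vectors. The first is trivial. The second
requires $3^r\le2$, which holds because $\log_36>\log_23$. The third
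requires $2^r\le3^{1-r}$, which is an equality because $6^r=3$.
\end{proof}

\subsection{Summing the edge charges}
\begin{proof}[Proof of Theorem~\ref{thm:charging}]
Give each edge $oa$ with $a\in A$ the charge $e_{oa}=t_a/\Delta+F_{oa}$.
Since $a$ has at most $\Delta$ neighbors, \eqref{eq:budget} implies
\begin{equation}\label{eq:edge-budget}
 \sum_{o\sim a}e_{oa}\le(1+\eta)(1-x_a)Q_a.
\end{equation}
Observe that $e_{oa}^r$ is the $\ell_p$-norm of the vector
$(\Delta^{-r}t_a^r,F_{oa}^r)$. Fix $o\notin A$ and let $a$ range over
$N_A(o)$. The triangle inequality, Lemma~\ref{lem:residual} padded with
zeros, and \eqref{eq:demand} give
\[
 \Bigl(\sum_ae_{oa}^r\Bigr)^p
 \ge\Bigl(\Delta^{-r}\sum_at_a^r\Bigr)^p+\Bigl(\sum_aF_{oa}^r\Bigr)^p
 \ge\sum_at_a-\max_at_a+\sum_aF_{oa}\ge x_oQ_o.
\]
Therefore $s_oQ_o^r\le\sum_{a\in N_A(o)}(s_o/x_o^r)\,e_{oa}^r$. Sum over
$o\notin A$ and collect the terms at each $a\in A$. H\"older's inequality
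and \eqref{eq:edge-budget} yield
\[
 \sum_{o\notin A}s_oQ_o^r
 \le\sum_{a\in A}\Bigl(\sum_{o\sim a}(s_o/x_o^r)^q\Bigr)^{1/q}
                 \Bigl(\sum_{o\sim a}e_{oa}\Bigr)^r
 \le(1+\eta)\sum_{a\in A}D_aQ_a^r.
\]
Adding the terms $s_aQ_a^r$ for $a\in A$ proves \eqref{eq:charging}.
\end{proof}

\section{From local optimality to a fractional decomposition}\label{sec:local}
We now obtain the hypotheses of Theorem~\ref{thm:charging}. We first build
a decomposition for each integral comparison set, following~\cite{WYY26}.
Each of its entries depends on only a bounded part of that set, which lets
us apply $\pE$.

\begin{theorem}\label{thm:decomposition}
Let $A$ be $\Delta^{2H}$-locally optimal for nonnegative potentials $Q$,
and let $x$ be the marginals of a local solution of radius $2H+2$. Then
there are nonnegative residuals and transfers satisfying
\eqref{eq:budget} and \eqref{eq:demand} with $\eta=1/H$.
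\end{theorem}

\subsection{Computation trees and projection}
Fix any independent set $O$. Let $G_O$ be the bipartite graph with parts
$O\setminus A$ and $A$ and all edges of $G$ between them. For a root in
$A$, let $T$ be the tree of non-backtracking walks in $G_O$ that start at
the root. Label each node of $T$ by the last vertex of its walk. A node
labeled $v$ has exactly one neighbor labeled $u$ for each edge $uv$ of
$G_O$, and no other neighbors. Nodes inherit the potentials of their
labels, and $N_T$ denotes neighborhoods in $T$.

\begin{lemma}\label{lem:projection}
If $S$ is a set of at most $b=\Delta^{2H}$ nodes with labels in
$O\setminus A$, then $Q(S)\le Q(N_T(S))$.
\end{lemma}
\begin{proof}
Let $k_v$ count the nodes of $S\cup N_T(S)$ labeled $v$. For an edge $oa$
of $G_O$, distinct nodes labeled $o$ have distinct neighbors labeled $a$.
Hence $k_a\ge k_o$. For $j\ge1$, put
\[
 X_j=\{o\in O\setminus A:k_o\ge j\},\qquad A_j=\{a\in A:k_a\ge j\}.
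\]
Then $N_A(X_j)\subseteq A_j$. Each $X_j$ is independent and has size at
most $b$, so \eqref{eq:local-opt} gives $Q(X_j)\le Q(A_j)$. Summing over $j$
counts each label $v$ exactly $k_v$ times and proves the claim.
\end{proof}

\subsection{Messages and current budgets}
For each edge $oa$ of $G$ with $a\in A$, define messages by $m^0_{oa}=0$ and
\begin{equation}\label{eq:messages}
 m^{h+1}_{oa}=\one[o\in O]\cdot
 \Bigl[Q_o-\sum_{a'\in N_A(o)\setminus\{a\}}
 \Bigl(Q_{a'}-\sum_{o'\in N(a')\setminus\{o\}}m^h_{o'a'}\Bigr)\Bigr]_+,
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. Put
$\ell^h_a=\sum_{o\sim a}m^h_{oa}$. Induction on $h$ shows that
$m^h_{oa}\le m^{h+1}_{oa}$. It also shows that $m^h_{oa}$, as a function of
$O$, is determined on $B_{2h}(o)$.

\begin{lemma}\label{lem:capacity}
For all $a\in A$ and $0\le h\le H$, we have $\ell^h_a\le Q_a$.
\end{lemma}
\begin{proof}
Consider a node of $T$ labeled $o\in O\setminus A$, whose parent $\pi$ is
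labeled $a$. We claim that its subtree contains a set $S$ of at most
$\Delta^{2h-2}$ nodes with labels in $O\setminus A$ such that
\[
 Q(S)-Q\bigl(N_T(S)\setminus\{\pi\}\bigr)=m^h_{oa}.
\]
If the message is zero, take $S=\varnothing$. This covers $h=0$. Otherwise,
take the node itself together with the sets that induction provides at
depth $h-1$ for its grandchildren. Then $N_T(S)\setminus\{\pi\}$ is the
disjoint union of the children of the node and the neighborhoods of these
sets with the respective parents removed. The difference above is therefore
the bracket in \eqref{eq:messages}. The size of $S$ is one if $h=1$, and at
most $1+(\Delta-1)^2\Delta^{2h-4}\le\Delta^{2h-2}$ if $h\ge2$.

Now root $T$ at $a$, and let $S$ be the union of the depth-$h$ sets for the
children of the root. It has at most $\Delta^{2h-1}\le b$ nodes and
satisfies $Q(S)-Q(N_T(S))\ge\ell^h_a-Q_a$. Lemma~\ref{lem:projection}
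finishes the proof.
\end{proof}

\subsection{Averaging over depths and over the local solution}\label{sec:average}
\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
For each independent set $O$, define
\[
 t_a(O)=\one[a\notin O]\cdot\frac1H\sum_{h=0}^{H-1}(Q_a-\ell^h_a),
 \qquad
 F_{oa}(O)=\frac1H\sum_{h=0}^{H-1}m^{h+1}_{oa}.
\]
These numbers are nonnegative by Lemma~\ref{lem:capacity}. If $a\in O$,
then no neighbor of $a$ is in $O$, so $t_a(O)$ and all $F_{oa}(O)$ vanish.
If $a\notin O$, the sum $t_a(O)+\sum_oF_{oa}(O)$ telescopes to
$Q_a+\ell^H_a/H$. In both cases,
\begin{equation}\label{eq:integral-budget}
 t_a(O)+\sum_{o\sim a}F_{oa}(O)\le(1+\eta)\,\one[a\notin O]\,Q_a.
\end{equation}

Next, let $o\in O\setminus A$ and $a\in N_A(o)$. For $0\le h<H$, the
recursion \eqref{eq:messages} and the monotonicity of the messages give
\[
 Q_o\le m^{h+1}_{oa}+\sum_{a'\in N_A(o)\setminus\{a\}}
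          \bigl(Q_{a'}-\ell^h_{a'}+m^h_{oa'}\bigr)
 \le\sum_{a'\in N_A(o)}m^{h+1}_{oa'}
   +\sum_{a'\in N_A(o)\setminus\{a\}}\bigl(Q_{a'}-\ell^h_{a'}\bigr).
\]
No neighbor of $o$ is in $O$. Averaging over $h$ therefore yields
\begin{equation}\label{eq:integral-demand}
 \one[o\in O]\,Q_o\le\sum_{a'\in N_A(o)}F_{oa'}(O)
     +\sum_{a'\in N_A(o)\setminus\{a\}}t_{a'}(O).
\end{equation}
This inequality also holds for $o\notin O\cup A$, since its left-hand side
is then zero.

All terms of \eqref{eq:integral-budget} are determined on $B_{2H+2}(a)$,
and all terms of \eqref{eq:integral-demand} are determined on
$B_{2H+2}(o)$. Set $t_a=\pE\,t_a(O)$ and $F_{oa}=\pE\,F_{oa}(O)$. Applying
$\pE$ to \eqref{eq:integral-budget} gives \eqref{eq:budget}. Applying it to
\eqref{eq:integral-demand}, with $a$ chosen to maximize the averaged
residual $t_a$ over $N_A(o)$, gives \eqref{eq:demand}. Finally, if
$N_A(o)=\varnothing$, then \eqref{eq:local-opt} with $X=\{o\}$ shows that
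$Q_o=0$, and \eqref{eq:demand} holds as well.
\end{proof}

\section{Approximation guarantee and running time}\label{sec:finish}

\subsection{Rounding the potential}
The next lemma holds for arbitrary positive scores. It does not use the
matrix $M$.

\begin{lemma}\label{lem:search}
Let $x\in(0,1)^V$ be the marginals of a local solution of radius $2H+2$,
and let $s$ be positive scores. Lines 3--6 of Algorithm~\ref{alg} return an
independent set $A$ with $w(A)\ge(1-2\eta)\Psi(s)$. The number of exchanges
is at most $n\bigl(2n\max_vs_v/(\eta\min_vs_v)\bigr)^p$.
\end{lemma}
\begin{proof}
By \eqref{eq:Q} and the inequality $(Q_v+2)^r\le Q_v^r+2$, we have
$\lambda_v-2\tau\le\tau Q_v^r\le\lambda_v$. The choice of $\tau$ gives
\[
 2\tau\sum_vs_v\le\eta\,(\min_vs_v)(\max_v\lambda_v)
 \le\eta\sum_vs_v\lambda_v=\eta\Psi(s).
\]
The output is $b$-locally optimal. Theorems~\ref{thm:charging}
and~\ref{thm:decomposition} now imply
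\[
 (1-\eta)\Psi(s)\le\tau\sum_vs_vQ_v^r
 \le(1+\eta)\sum_{a\in A}(s_a+D_a)\lambda_a=(1+\eta)w(A),
\]
and $(1-\eta)/(1+\eta)\ge1-2\eta$. Each exchange raises the integer $Q(A)$,
which never exceeds $n(\max_v\lambda_v/\tau)^p$. This is the stated bound on
the number of exchanges.
\end{proof}

\subsection{Finite precision and termination}
The relaxation has a strictly feasible point. Let $k$ be the largest size
of a ball of radius $R$, and take the uniform distribution on the
independent sets of size at most $k$. All its local probabilities are at
least $n^{-O(k)}$. The same bound holds for the least eigenvalue of its
matrix $M$, because the support includes the empty set and all singletons.
The ellipsoid method~\cite{GLS88} therefore finds, in polynomial time, a
rational feasible solution of value at least $(1-\eta)\OPT$. Mix it, with
coefficient $\eta$, with the uniform distribution on the empty set and the
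singletons. The resulting solution meets the requirements of line~1.

The standard Gaussian tail bound gives $\max_v|g_v|=O(\sqrt{\log(2n)})$
except with probability $\eta/(2\Delta+2)$. Here the implicit constant
depends on $\Delta$ and $\eta$. Using polynomially many random bits, we can
thus compute rational scores $\hat s$ that, outside an event of probability
$\eta/(\Delta+1)$, have two properties. First,
$e^{-\eta}\le\hat s_v/s_v\le e^\eta$ for the scores $s$ of an exact Gaussian
vector. Second, $\max_v\hat s_v/\min_v\hat s_v$ is at most a fixed
polynomial in $n$. The algorithm uses $\hat s$, and returns the empty set if
the second property fails.

To satisfy \eqref{eq:Q}, it suffices to approximate $(\lambda_v/\tau)^p$
within an additive error of $1/2$, subtract $1/2$, round down, and replace a
negative result by zero. This takes polynomial time.
Lemma~\ref{lem:search} bounds the number of exchanges by a polynomial, and
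each search for an exchange examines $O(n^b)$ sets.

\subsection{The approximation guarantee}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\rho=\rho_\Delta$ and take $H=\lceil14\rho^2/\eps\rceil$. Outside the
exceptional event, passing from $s$ to $\hat s$ changes each ratio
$D_v/s_v$ by a factor of at most $e^{2\eta}$. Hence
$\Psi(\hat s)\ge(1-2\eta)\Psi(s)$. We always have
$\Psi(s)\le w(V)\le(\Delta+1)\OPT$, because $G$ is $(\Delta+1)$-colorable.
The exceptional event therefore contributes at most $\eta\,\OPT$ to
$\E\Psi(s)$. By Lemmas~\ref{lem:scores} and~\ref{lem:search},
\[
 \E\,w(A)\ge(1-2\eta)^2\Bigl(\frac{1-2\eta}\rho-\eta\Bigr)\OPT
 \ge\Bigl(\frac1\rho-7\eta\Bigr)\OPT\ge\frac{\OPT}{\rho+\eps}.
\]
The last step uses $7\eta\le\eps/(2\rho^2)\le1/\rho-1/(\rho+\eps)$.

For $4\le\Delta\le10$, the comparison with $(\Delta+3)/5$ can be read from
Table~\ref{tab:ratios}. For $\Delta\ge11$, we need
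$3\Delta/\ln\Delta-\Delta<2.8$. The left-hand side is less than $2.77$ at
$\Delta=11$. Its derivative is $3(\ln\Delta-1)/\ln^2\Delta-1\le-1/4$, so the
inequality holds for all larger $\Delta$.
\end{proof}

\section{Extensions and limits}\label{sec:limits}

\subsection{Weighted vertex cover}
A standard reduction, used by Hochbaum~\cite{Hoc83}, transfers the result
to vertex cover.

\begin{corollary}
For fixed $\Delta\ge3$ and $0<\eps\le1$, weighted vertex cover in graphs of
maximum degree at most $\Delta$ has a randomized polynomial-time algorithm
with expected ratio at most $2-1/\rho_\Delta+\eps$.
\end{corollary}
\begin{proof}
The theorem of Nemhauser and Trotter~\cite{NT75} finds, in polynomial time,
disjoint sets $U_0,U\subseteq V$ with the following properties. Adding $U_0$
to any vertex cover of $G[U]$ gives a vertex cover of $G$. If $\kappa$ is
the minimum weight of a vertex cover of $G[U]$, then the minimum for $G$ is
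$w(U_0)+\kappa$, and $\kappa\ge w(U)/2$.

The heaviest independent set of $G[U]$ has weight $w(U)-\kappa\le\kappa$.
Apply Theorem~\ref{thm:main} to $G[U]$ and return $U_0\cup(U\setminus A)$.
Its expected weight is at most
\[
 w(U_0)+\kappa+\Bigl(1-\frac1{\rho_\Delta+\eps}\Bigr)\bigl(w(U)-\kappa\bigr)
 \le\Bigl(2-\frac1{\rho_\Delta}+\eps\Bigr)\bigl(w(U_0)+\kappa\bigr).\qedhere
\]
\end{proof}

For $\Delta=3$ and $\Delta=4$, the ratios are at most $1.191+\eps$ and
$1.286+\eps$. The weighted bounds of~\cite{Hoc83} are $4/3$ and $3/2$.

\subsection{A deterministic variant}
Lemma~\ref{lem:search} already improves the classical weighted bounds
without randomness or semidefinite programming.

\begin{proposition}
For fixed $\Delta\ge4$ and $\eps>0$, maximum-weight independent set in
graphs of maximum degree at most $\Delta$ has a deterministic
polynomial-time $((\Delta+2)/4+\eps)$-approximation.
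\end{proposition}
\begin{proof}
Omit $M$ from the relaxation, which leaves a linear program. Solve it and
mix the solution as in Section~\ref{sec:finish}. Put
$K=\Delta^{1/q}=\Delta/2$ and $\rho=(K+1)/2$, and use the scores
$s_v=\sqrt{x_v/(\rho-x_v)}$. Since $r\le1/2$, the quantity $s_u/x_u^r$ is
nondecreasing in $x_u$. Every neighbor $u$ of $v$ has $x_u\le1-x_v$, so
\[
 D_v\le K\sqrt{\frac{1-x_v}{\rho-1+x_v}}\le\sqrt{\frac{\rho-x_v}{x_v}}
 =s_v\,\frac{\rho-x_v}{x_v}.
\]
The middle inequality is equivalent to
$(K^2-1)x_v(1-x_v)\le\rho(\rho-1)$, which holds because
$\rho(\rho-1)=(K^2-1)/4$. Hence $s_v/(s_v+D_v)\ge x_v/\rho$. The scores have
polynomially bounded ratios. Approximate them by rationals as before, and
apply Lemma~\ref{lem:search} with $H$ sufficiently large.
\end{proof}

\subsection{The range of the improvement}
Our result concerns explicit ratios for small and moderate degrees. It does
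not improve the asymptotic bound of~\cite{BGG18}, and it remains well above
the known hardness bounds. The running time is polynomial for fixed
parameters, but its exponent $\Delta^{2H}$ is very large.

For $\Delta=3$, a gap remains between $1.236$ and the unit-weight ratio
$3-\sqrt{13}/2\approx1.1972$ of~\cite{CC04}. A local optimum of our
potential can still admit exchanges that increase the original weight. Tong
and Xu~\cite{TX26} and Wang, Yu, and Yu~\cite{WYY26} recover such gains in a
second phase, which our algorithm does not use. We do not know whether
adding that phase would close the gap.

\begin{thebibliography}{99}\small
\bibitem{AK98} N.~Alon and N.~Kahale. Approximating the independence number
via the $\vartheta$-function. \emph{Mathematical Programming}, 80:253--264,
1998.
\bibitem{AKS11} P.~Austrin, S.~Khot, and M.~Safra. Inapproximability of
vertex cover and independent set in bounded degree graphs. \emph{Theory of
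Computing}, 7:27--43, 2011.
\bibitem{BGG18} N.~Bansal, A.~Gupta, and G.~Guruganesh. On the Lov\'asz
theta function for independent sets in sparse graphs. \emph{SIAM Journal on
Computing}, 47(3):1039--1055, 2018.
\bibitem{Ber00} P.~Berman. A $d/2$ approximation for maximum weight
independent set in $d$-claw free graphs. In \emph{SWAT}, pages 214--219,
2000.
\bibitem{BF99} P.~Berman and T.~Fujito. On approximation properties of the
independent set problem for low degree graphs. \emph{Theory of Computing
Systems}, 32:115--132, 1999.
\bibitem{BF94} P.~Berman and M.~F\"urer. Approximating maximum independent
set in bounded degree graphs. In \emph{SODA}, pages 365--371, 1994.
\bibitem{Car79} Y.~Caro. New results on the independence number. Technical
report, Tel Aviv University, 1979.
\bibitem{CC04} M.~Chleb\'ik and J.~Chleb\'ikov\'a. On approximability of the
independent set problem for low degree graphs. In \emph{SIROCCO}, pages
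47--56, 2004.
\bibitem{CC06} M.~Chleb\'ik and J.~Chleb\'ikov\'a. Complexity of
approximating bounded variants of optimization problems. \emph{Theoretical
Computer Science}, 354(3):320--338, 2006.
\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{Hal00} M.~M. Halld\'orsson. Approximations of weighted independent
set and hereditary subset problems. \emph{Journal of Graph Algorithms and
Applications}, 4(1):1--16, 2000.
\bibitem{HL97} M.~M. Halld\'orsson and H.~C. Lau. Low-degree graph
partitioning via local search with applications to constraint satisfaction,
max cut, and coloring. \emph{Journal of Graph Algorithms and Applications},
1(3):1--13, 1997.
\bibitem{Hal02} E.~Halperin. Improved approximation algorithms for the
vertex cover problem in graphs and hypergraphs. \emph{SIAM Journal on
Computing}, 31(5):1608--1623, 2002.
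\bibitem{Hoc83} D.~S. Hochbaum. Efficient bounds for the stable set, vertex
cover and set packing problems. \emph{Discrete Applied Mathematics},
6:243--254, 1983.
\bibitem{KMS98} D.~Karger, R.~Motwani, and M.~Sudan. Approximate graph
coloring by semidefinite programming. \emph{Journal of the ACM},
45(2):246--265, 1998.
\bibitem{LST25} E.~Lee, O.~Svensson, and T.~Thiery. Asymptotically optimal
hardness for $k$-set packing and $k$-matroid intersection. In \emph{STOC},
pages 54--61, 2025.
\bibitem{Lov79} L.~Lov\'asz. On the Shannon capacity of a graph. \emph{IEEE
Transactions on Information Theory}, 25(1):1--7, 1979.
\bibitem{NT75} G.~L. Nemhauser and L.~E. Trotter. Vertex packings:
structural properties and algorithms. \emph{Mathematical Programming},
8:232--248, 1975.
\bibitem{SA90} H.~D. Sherali and W.~P. Adams. A hierarchy of relaxations
between the continuous and convex hull representations for zero-one
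programming problems. \emph{SIAM Journal on Discrete Mathematics},
3(3):411--430, 1990.
\bibitem{TZ26} M.~Taziki and R.~Zenklusen. Improved approximation for
weighted $k$-set packing via a simple two-phase approach. arXiv:2611.20724,
2026.
\bibitem{TW23} T.~Thiery and J.~Ward. An improved approximation for maximum
weighted $k$-set packing. In \emph{SODA}, pages 1138--1162, 2023.
\bibitem{TX26} W.~Tong and Y.~Xu. Breaking the $\sqrt3$ barrier for maximum
weighted $3$-set packing. arXiv:2610.10036, 2026.
\bibitem{WYY26} C.~Wang, D.~Yu, and W.~Yu. A $(3/2+\eps)$-approximation for
weighted $3$-set packing. arXiv:2611.28541, 2026.
\bibitem{Wei81} V.~K. Wei. A lower bound on the stability number of a simple
graph. Technical memorandum, Bell Laboratories, 1981.
\bibitem{Almost26} Almost tight bound for weighted $k$-set packing.
arXiv:2612.06893, 2026.
\bibitem{Settling26} Settling the approximability of $k$-set packing,
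$k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662,
2026.
\end{thebibliography}

\appendix
\section{Verification of the parameters}\label{app:parameters}
This appendix proves Lemma~\ref{lem:parameters}. By \eqref{eq:exponents},
$q=\log_26$ for $\Delta=3$, and $q=\ln\Delta/\ln(\Delta/2)$ for
$\Delta\ge4$.

\subsection{Degrees three to ten}
We prescribe the maximizer of $f$, so that no numerical maximization is
needed. Given $\beta,\zeta>0$ and $0<\nu\le1$, put
\begin{equation}\label{eq:mu}
 \mu=\frac1{q\beta\zeta}-q\beta\zeta+\nu\beta(1+\zeta).
\end{equation}
Then $f'(\zeta)=0$, so $\zeta$ maximizes the concave function $f$.
Substituting \eqref{eq:mu} into \eqref{eq:f} gives
\[
 f(\zeta)=\frac1q\Bigl(\ln\zeta-1-\frac1\zeta\Bigr)
          +\frac{(q-\nu)\beta^2(1+\zeta)^2}2.
\]
Thus $(\beta,\mu,\nu)$ is admissible exactly when $S_1\le S_2$, where
\[
 S_1=q(q-\nu)\beta^2(1+\zeta)^2,\qquad
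 S_2=2\Bigl(1+\frac1\zeta-\ln(\Delta\zeta)\Bigr).
\]
In the following table, the values of $\beta$, $\zeta$, and $\nu$ are exact.
The other entries are evaluations of the displayed formulas, accurate to
within $10^{-4}$.

\begin{center}
\begin{tabular}{@{}ccccccccc@{}}
\toprule
$\Delta$&$q$&$\beta$&$\zeta$&$\nu$&$S_1$&$S_2$&$\mu$&$C(\mu,\nu)$\\
\midrule
3&2.5850&0.440&0.78&0.78&2.8620&2.8638&0.8509&1.2350\\
4&2.0000&0.588&0.72&0.70&2.6594&2.6622&1.0423&1.3984\\
5&1.7565&0.702&0.66&0.65&2.6392&2.6425&1.1724&1.5520\\
6&1.6309&0.770&0.62&0.61&2.5909&2.5984&1.2667&1.6964\\
7&1.5533&0.817&0.59&0.58&2.5512&2.5533&1.3403&1.8315\\
8&1.5000&0.865&0.56&0.56&2.5674&2.5722&1.4053&1.9630\\
9&1.4608&0.897&0.54&0.55&2.5391&2.5416&1.4654&2.0891\\
10&1.4307&0.930&0.52&0.54&2.5463&2.5488&1.5168&2.2116\\
\bottomrule
\end{tabular}
\end{center}

In every row, $S_1<S_2$ and the cost is below the value of $\rho_\Delta$ in
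Table~\ref{tab:ratios}. Each of these margins exceeds $3\cdot10^{-4}$.

\subsection{Degrees at least eleven}
Put
\[
 l=\ln\Delta,\qquad L=\ln\rho_\Delta=l-\ln l+\ln\tfrac35,\qquad
 \theta=\frac L{l-\ln2}.
\]
We first check that $0.55\le\theta\le1$. The upper bound is equivalent to
$l\ge6/5$. For the lower bound, the minimum of $0.45\,l-\ln l$ over $l>0$ is
$1+\ln0.45$, and therefore
\[
 L-0.55(l-\ln2)\ge1+\ln0.27+0.55\ln2>0.07.
\]

Choose $\beta=\sqrt L$, $\mu=2\beta$, and $\nu=1$. The cost of this triple
is $e^L=\rho_\Delta$. With $t=qL$, formula \eqref{eq:f} becomes
\[
 f(z)=\frac{\ln z-tz}q-L+\frac{L(q-1)(1-z^2)}2
 \le-\frac{1+\ln t}q-L+\frac{L(q-1)}2,
\]
because $\ln z-tz\le-1-\ln t$ for all $z>0$. We use the identities
\[
 t=\theta l,\qquad L(q-1)=rt=\theta\ln2,\qquad
 \frac{\ln\Delta}q-L=\ln l-\ln\tfrac65.
\]
Together with $1/q=1-r$ and $1+\ln t\le t$, they give
\[
 \begin{aligned}
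 \frac{\ln\Delta}q+f(z)
 &\le\ln l-\ln\tfrac65-(1+\ln t)+r(1+\ln t)+\tfrac12\theta\ln2\\
 &\le\tfrac32\theta\ln2-\ln\theta-\bigl(1+\ln\tfrac65\bigr).
 \end{aligned}
\]
The function $\frac32\theta\ln2-\ln\theta$ is convex. It is less than $1.17$
at $\theta=0.55$ and less than $1.04$ at $\theta=1$, whereas
$1+\ln\frac65>1.18$. The last expression is therefore negative throughout
$[0.55,1]$. Hence the triple is admissible, which completes the proof of
Lemma~\ref{lem:parameters}.

\end{document}
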